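\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\boxedtext}[1]{\begin{center}\begin{minipage}{0.95\linewidth}#1\end{minipage}\end{center}}
\newcommand{\head}[1]{\vspace{3mm}\noindent{\bf #1}}
\def\tO{\tilde{O}}
\def\R{\mathcal{R}}
\def\T{\mathcal{T}}
\def\join{\mathit{join}}
\def\scheme{\mathit{scheme}}
\def\visit{\mathit{visit}}

\title{Simple Structures for Range Subgraph Counting and Listing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives short proofs of the two tunable space-query tradeoffs of Deng, Lu, and Tao (ICDT 2023). The input is a graph with $m$ edges and a real number on each vertex, and a query asks about the subgraph induced by the vertices whose numbers lie in a given interval. The main theorem says that the occurrences of any fixed pattern in that subgraph can be listed with delay $\tO(\Delta)$ using $\tO(m + m^{\rho^*}/\Delta)$ space, where $\rho^*$ is the pattern's fractional edge covering number. We prove it, together with its generalization to joins, by one depth-first search of a binary tree in which the roots of large subtrees store two numbers each. The only tools are binary search and the ordinary AGM bound. The second tradeoff counts wedges in $\tO(\lambda)$ time using $\tO(m^2/\lambda^2)$ space. We obtain it from one table and a local correction, with no logarithmic factor in the space.
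\end{abstract}

\section{Introduction} \label{sec:intro}

Let $G=(V,E)$ be a simple undirected graph in which every vertex $v$ has a real {\em attribute} $A_v$. Let $Q$ be a fixed connected {\em pattern graph} with at least one edge. An {\em occurrence} of $Q$ is a subgraph, not necessarily induced, that is isomorphic to $Q$. An interval $q=[x_1,x_2]$ selects the vertex set $V_q=\{v \mid A_v\in q\}$, which induces a subgraph $G_q$. Deng, Lu, and Tao \cite{dlt23} asked how to preprocess $G$ for the following queries.

\boxedtext{{\bf Problem 1 (Range Subgraph Counting).} On input $q$, compute how many occurrences of $Q$ lie in $G_q$.}

\boxedtext{{\bf Problem 2 (Range Subgraph Listing).} On input $q$, output each occurrence of $Q$ in $G_q$ exactly once.}

\noindent The cost of a listing query is its {\em delay}. This is the longest time between two consecutive events, where the events are the start of the query, the outputs, and the end of the query.

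\head{Universal Notations.} We write $n=|V|$ and $m=|E|\ge 2$, and $\tO(\cdot)$ suppresses polylogarithmic factors. We work in the RAM model and measure space in words. A word holds a logarithmic number of bits or one real value, and real values are only compared. Results of \cite{dlt23} are numbered as in its arXiv version.

\subsection{Motivation} \label{sec:motivation}

Two results of \cite{dlt23} exchange space for query time through a free parameter. The proof of each stacks several constructions.

\head{Listing.} The more general result, which we regard as the main theorem, solves Problem 2 for every pattern and extends to every natural join. Its proof cuts a query into $O(\log^d m)$ dyadic boxes, where $d$ is the number of vertices of $Q$. Each heavy box receives its own copy of the compressed join representation of Deep and Koutris \cite{dk18}, which already solves the problem without ranges. Light boxes are passed to a worst-case optimal join algorithm \cite{nprr18}. A generalized AGM bound, derived from H\"older's inequality, controls the total size of the copies. Finally, the structure of \cite{dk18} is opened up and altered, because a join tuple need not be an occurrence.

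\head{Counting.} The other result solves Problem 1 for the {\em wedge}, the path with two edges. One canonical decomposition of the query reduces it to a colored variant. A second decomposition reduces that variant to weighted set intersection, which is solved by separating large sets from small ones.

\vspace{2mm}
Our purpose is to show that both results can be reached directly.

\subsection{Our Contributions}

Table~\ref{tab:results} lists what we prove. Each bound holds for the full parameter range of \cite{dlt23}, and all the structures are deterministic. The remaining results of \cite{dlt23}, which have no tradeoff parameter, are not revisited.

\begin{table}[t]
\centering\small
\begin{tabular}{c|c|c|c|c}
{\bf Problem} & {\bf Pattern} & {\bf Space} & {\bf Query} & {\bf Statement in \cite{dlt23}} \\ \hline\hline
1 & wedge & $O(m^2/\lambda^2)$ & $O(\lambda\log m)$ & Theorem 1.1 \\ \hline
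1 & wedge & \multicolumn{2}{c|}{at least as hard as set disjointness} & Theorem 1.2 \\ \hline\hline
2 & any & $O(m+(m^{\rho^*}/\Delta)\log^2 m)$ & delay $O(\Delta\log^2 m)$ & Theorem 1.5 \\ \hline
range join & any & $O(N+(N^{\rho^*}/\Delta)\log^2 N)$ & delay $O(\Delta\log^2 N)$ & Theorem 5.1
\end{tabular}
\caption{The bounds proved in this paper}
\label{tab:results}
\end{table}

\subsubsection{Problem 1}

\begin{theorem} \label{thm:wedge}
Let $Q$ be the wedge and let $\lambda\in[1,\sqrt m]$ be real. Problem 1 can be solved with $O(m^2/\lambda^2)$ space and $O(\lambda\log m)$ query time.
\end{theorem}

The wedge count is a sum with one term per vertex. Rounding the query to a precomputed interval changes only $O(\lambda)$ terms, and we recompute those.

In {\em set disjointness}, one preprocesses sets of total size $N$ so as to decide whether two of them intersect. We include the companion reduction of \cite{dlt23}. The construction is theirs, and we only shorten its verification.

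\begin{theorem} \label{thm:lb}
If Problem 1 for wedges can be solved with space $S(m)$ and query time $T(m)$, then set disjointness can be solved with space $O(S(2N))$ and query time $O(T(2N))$.
\end{theorem}

In particular, space $\tO(m^{2-\delta}/\lambda^2)$ with query time $\tO(\lambda)$, for a constant $\delta>0$, would contradict the strong set disjointness conjecture \cite{gklp17}. None of our theorems assumes that conjecture.

\subsubsection{Problem 2}

Let $\rho^*$ be the fractional edge covering number of $Q$ (see Section~\ref{sec:pre}).

\begin{theorem}[Main theorem] \label{thm:list}
For every $Q$ and every $\Delta\ge1$, Problem 2 can be solved with $O(m+(m^{\rho^*}/\Delta)\log^2 m)$ space and $O(\Delta\log^2 m)$ delay.
\end{theorem}

As in \cite{dlt23}, the theorem is a special case of a result on joins.

\boxedtext{{\bf Range Join.} The data is a set $\R$ of $O(1)$ relations over $d=O(1)$ real-valued attributes, with $N\ge2$ tuples in all. On input an interval $q$, output every tuple of the natural join $\join(\R)$ whose $d$ values all lie in $q$.}

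\noindent We also allow a {\em filter}, that is, a constant-time predicate on tuples that is fixed before preprocessing. Only tuples passing the filter are to be output. The problem in \cite{dlt23} is the case where every tuple passes.

\begin{theorem} \label{thm:join}
For every filter and every $\Delta\ge1$, range join can be solved with $O(N+(N^{\rho^*}/\Delta)\log^2N)$ space and $O(\Delta\log^2N)$ delay, where $\rho^*$ is the fractional edge covering number of $\R$.
\end{theorem}

We search for the tuples one bit at a time, {\em beginning with the attribute that holds the smallest value}. Before entering a large subtree, the search checks that some tuple in it respects the left end of $q$ and that some tuple respects the right end. These could be two different tuples, neither of them an answer. However, because the smallest value comes first, this can happen only along a single path of the tree.

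\subsection{Related Work} \label{sec:related}

The proofs in \cite{dlt23} are the only earlier ones we know for these tradeoffs. Deep and Koutris \cite{dk18} obtained the listing tradeoff for joins without a range. Later work has considered indexes for range emptiness, range counting, and nearest neighbors on conjunctive query results \cite{ehs25}, as well as range conditions inside worst-case optimal join algorithms \cite{ghn26}.

Several of our ingredients are borrowed. Evaluating a join by branching on bits is the approach of Fekete et al.\ \cite{ffjs19} and of Capelli, Irwin, and Salvati \cite{cis25}. Lemma~\ref{lmm:tree} is essentially their analysis, which we reprove. Storing information only at the expensive nodes of a search tree is an idea of Cohen and Porat \cite{cp10} that also underlies \cite{dk18}. Describing an occurrence by its two extreme values is taken from \cite{dlt23}, and pruning by a subtree minimum is familiar from priority search trees \cite{m85}. What we add is Lemma~\ref{lmm:key}: once the smallest value comes first, the backtracking tree can itself serve as the range index.

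For wedges, we follow the standard plan of tabulating the answers between block boundaries and then correcting the ends, as in the range mode structure of Krizanc, Morin, and Smid \cite{kms05}. Here the blocks are measured by total degree.

\section{Preliminaries} \label{sec:pre}

\noindent{\bf Ranks.} An isolated vertex lies in no occurrence, so we delete all such vertices and have $n\le2m$. We name the vertices $1,\dots,n$ in order of attribute, breaking ties arbitrarily. Then $V_q$ is an interval of integers, which two binary searches find.

Likewise, for a join, we sort the at most $dN$ distinct values in $\R$ into one list and replace each value by its rank, counted from 0. Two binary searches turn $q$ into the interval of ranks of the values it contains, and the list translates ranks back in constant time. A query whose interval becomes empty stops at once.

\head{The AGM Bound.} Write $\scheme(R)$ for the attribute set of a relation $R$. A {\em fractional edge covering} gives each $R\in\R$ a weight $W(R)\ge0$ so that, for every attribute, the relations containing it have total weight at least 1. The least possible value of $\sum_R W(R)$ is the {\em fractional edge covering number} $\rho^*$. For a pattern $Q$, read ``edge'' for ``relation'' and ``vertex'' for ``attribute''.

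\begin{lemma}[Atserias, Grohe, and Marx \cite{agm13}] \label{lmm:agm}
If every relation of $\R$ has at most $N$ tuples, then $|\join(\R)|\le N^{\rho^*}$.
\end{lemma}

This is the only outside result we use. Appendix~\ref{app:agm} recalls its short proof.

\section{Problem 1: Wedges} \label{sec:wedge}

Let $\Gamma(v)$ be the set of neighbors of $v$. For an interval $I$ of vertices, the number of wedges inside $I$ with center $v$ is
\[
f_I(v)=\begin{cases}\binom{|\Gamma(v)\cap I|}{2} & \text{if } v\in I,\\ 0&\text{otherwise.}\end{cases}
\]
The number of all wedges inside $I$ is $c(I)=\sum_{v\in V} f_I(v)$. Two binary searches in the sorted list $\Gamma(v)$ give $f_I(v)$ in $O(\log m)$ time.

\subsection{Upper Bound}

\noindent{\bf Structure.} For $0\le i\le n$, let $D(i)\le 2m$ be the total degree of the vertices $1,\dots,i$. Let $p(i)$ be the smallest $j\ge0$ with $\lfloor D(j)/\lambda\rfloor=\lfloor D(i)/\lambda\rfloor$. The map $p$ is non-decreasing and takes at most $2m/\lambda+1$ values, which we call {\em landmarks}. The vertices in $(p(i),i]$ have total degree $D(i)-D(p(i))<\lambda$.

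Store the sorted adjacency lists, the map $p$, and a table of $c((i,j])$ for all landmarks $i\le j$. The space is $O(m+m^2/\lambda^2)$, which is $O(m^2/\lambda^2)$ since $\lambda\le\sqrt m$.

\head{Query.} Let $I=V_q=(a,b]$, and put
\[
J=(p(a),p(b)], \qquad F=(p(a),a]\cup(p(b),b].
\]
The intervals $I$ and $J$ agree outside $F$. Let $Z$ consist of the vertices of $F$ and their neighbors. If $v\notin Z$, then $I$ and $J$ agree on $v$ and on all of $\Gamma(v)$, so $f_I(v)=f_J(v)$. Hence
\[
c(I)=c(J)+\sum_{v\in Z}\big(f_I(v)-f_J(v)\big).
\]
The value $c(J)$ is in the table. The set $F$ has total degree less than $2\lambda$ and no isolated vertex, so scanning its adjacency lists produces $Z$ as a list of fewer than $4\lambda$ entries. We sort this list to remove repetitions and evaluate the sum, all in $O(\lambda\log m)$ time. This proves Theorem~\ref{thm:wedge}.

\subsection{Lower Bound}

Given sets $S_1,\dots,S_k$ of total size $N$, build the graph of \cite{dlt23}. Its vertices are, in order, $u_1,\dots,u_k$, then the elements of $\bigcup_i S_i$, then $w_1,\dots,w_k$. The attribute of a vertex is its position in this order. Join both $u_i$ and $w_i$ to every element of $S_i$, so that $m=2N$.

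To compare $S_a$ with $S_b$, let $x$ and $y$ be the positions of $u_a$ and $w_b$. By inclusion-exclusion,
\[
c([x,y])-c([x+1,y])-c([x,y-1])+c([x+1,y-1])
\]
counts the wedges inside $[x,y]$ that contain both $u_a$ and $w_b$. These two vertices are not adjacent, so such a wedge consists of them and a common neighbor. Their common neighbors are the elements of $S_a\cap S_b$, all of which lie in $[x,y]$. Four queries therefore yield $|S_a\cap S_b|$, which proves Theorem~\ref{thm:lb}.

\section{Problem 2: Arbitrary Subgraphs} \label{sec:list}

Sections~\ref{sec:tree} and~\ref{sec:join} prove Theorem~\ref{thm:join}, and Section~\ref{sec:subgraph} deduces Theorem~\ref{thm:list}.

Let the attributes be $X_1,\dots,X_d$. For a tuple $t=(t_1,\dots,t_d)$, write $\min t$ and $\max t$ for its smallest and largest value. Divide the join tuples that pass the filter into $d$ classes, according to the first index $i$ with $t_i=\min t$. We build one structure per class and query the $d$ structures in turn. This multiplies the space and the delay by $O(d)=O(1)$.

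From now on, fix a class $i$ and call its tuples {\em good}. Whether a join tuple is good can be tested in constant time. Renumber the attributes so that $X_i$ comes first, keeping the same tuples good. Then
\begin{equation} \label{eqn:first}
t_1=\min t \quad\text{for every good tuple } t.
\end{equation}
An {\em answer} to the query $q=[x_1,x_2]$ is a good tuple $t$ with $\min t\ge x_1$ and $\max t\le x_2$.

\subsection{The Backtracking Tree} \label{sec:tree}

Write every value, including $x_1$, as a string of $h=\lceil\log_2(dN)\rceil$ bits, most significant bit first. Identify a tuple with the concatenation of its values in attribute order. A join tuple thus becomes a string of $L=dh=O(\log N)$ bits, which fits in $O(1)$ words.

A string $s$ of length at most $L$ splits into {\em pieces} $s_1,\dots,s_d$, where $s_j$ consists of the bits of $s$ in positions $(j-1)h+1,\dots,jh$. A piece may be incomplete or empty, and then all later pieces are empty. Call $s$ {\em live} if every $R\in\R$ has a tuple $r$ such that $s_j$ is a prefix of $r[X_j]$ for all $X_j\in\scheme(R)$.

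Prefixes of live strings are live. The live strings therefore form a binary tree $\T$, whose level $k$ consists of the live strings of length $k$. Level $L$ is exactly $\join(\R)$. We do not store $\T$.

\begin{lemma} \label{lmm:tree}
The tree $\T$ has at most $(L+1)N^{\rho^*}$ nodes. With $O(N)$ space, we can test whether a string is live in $O(\log N)$ time.
\end{lemma}

\begin{proof}
Fixing a level fixes the length $k_j$ of each piece $s_j$. In every relation, truncate each value of $X_j$ to its first $k_j$ bits, treating the empty string as an ordinary value. No relation grows, and the join of the truncated relations is exactly the chosen level. By Lemma~\ref{lmm:agm}, that level has at most $N^{\rho^*}$ nodes.

For the test, keep each $R$ as a sorted array of strings. The condition on $R$ says that the concatenation of the pieces $s_j$ with $X_j\in\scheme(R)$ is a prefix of a string in this array. One binary search decides it.
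\end{proof}

\subsection{Range Join} \label{sec:join}

\noindent{\bf Structure.} Call a node of $\T$ {\em heavy} if its subtree, including the node itself, has more than $\Delta$ nodes. For each heavy node $s$, store the two numbers
\[
\alpha(s)=\max_t\,(\min t), \qquad \beta(s)=\min_t\,(\max t),
\]
where $t$ ranges over the good tuples with prefix $s$. If there is no such tuple, set $\alpha(s)=-\infty$ and $\beta(s)=+\infty$. Keep these records in an array sorted by $s$, alongside the arrays of Lemma~\ref{lmm:tree}.

Nodes on the same level have disjoint subtrees, so each level has at most $|\T|/\Delta$ heavy nodes. The space is therefore
\[
O\big(N+(L+1)\,|\T|/\Delta\big)=O\big(N+(N^{\rho^*}/\Delta)\log^2N\big).
\]
One depth-first traversal of $\T$ computes the subtree sizes, $\alpha$, and $\beta$ bottom-up, so the construction takes $\tO(N^{\rho^*})$ time.

\head{Query.} Run the following procedure on the empty string.

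\boxedtext{
$\visit(s)$:
\begin{enumerate}
\item If $s$ is not live, return.
\item If $s$ is heavy and either $\alpha(s)<x_1$ or $\beta(s)>x_2$, return.
\item If $|s|<L$, call $\visit(s0)$ and then $\visit(s1)$. Otherwise, output $s$ if it is an answer.
\end{enumerate}
}

\noindent A call takes $O(\log N)$ time apart from its recursive calls, and no string is visited twice. If $t$ is an answer, every prefix $s$ of $t$ is live. If such an $s$ is heavy, then $\alpha(s)\ge\min t\ge x_1$ and $\beta(s)\le\max t\le x_2$. So the search reaches $t$, and it outputs precisely the answers, each once.

It remains to bound the time spent in subtrees that hold no answer.

\begin{lemma} \label{lmm:key}
If $s$ is a prefix neither of an answer nor of $x_1$, then $\visit(s)$, including its recursive calls, takes $O(\Delta\log N)$ time.
\end{lemma}

\begin{proof}
If $s$ is not a heavy node, at most $\Delta$ live strings have prefix $s$, so there are at most $2\Delta+1$ calls.

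If $s$ is heavy, we claim that the call returns at Line 2. Suppose not. Then there are good tuples $t$ and $t'$ with prefix $s$ such that $\min t\ge x_1$ and $\max t'\le x_2$. Since $t'$ is not an answer, $\min t'<x_1$. By \eqref{eqn:first},
\[
t'_1<x_1\le t_1 .
\]
Thus $t$ and $t'$ differ within their first $h$ bits, and so $s$ is a common prefix of $t'_1$ and $t_1$. The $h$-bit integers with prefix $s$ form an interval. Hence $s$ is also a prefix of $x_1$, a contradiction.
\end{proof}

\noindent{\bf Delay.} Consider the period between two consecutive events. Let $P$ be the set of all prefixes of the following strings: $x_1$, the answer that opens the period (if any), and the answer that closes it (if any). Then $P$ is a union of at most three paths from the root, and $|P|=O(L)$.

Every step in the period belongs either to the non-recursive work of a call on a string in $P$, or to the execution of a call $\visit(s)$ where $s\notin P$ is a child of a string in $P$. The first kind takes $O(L\log N)$ time in total.

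There are at most $2|P|$ calls of the second kind, and none of them outputs anything. Indeed, a call occupies a contiguous stretch of time. If it overlaps the period and produces some output, then it produces the output that opens or closes the period, which would put $s$ in $P$. So $s$ is not a prefix of any answer. As $s\notin P$, it is not a prefix of $x_1$ either. By Lemma~\ref{lmm:key}, each of these calls takes $O(\Delta\log N)$ time.

The period therefore lasts $O(L\Delta\log N)=O(\Delta\log^2N)$ time. This proves Theorem~\ref{thm:join}.

\subsection{Proof of Theorem~\ref{thm:list}} \label{sec:subgraph}

Name the vertices of $Q$ as $1,\dots,d$. For each edge $\{i,j\}$ of $Q$, create a relation on $(X_i,X_j)$ that holds both orientations of every edge of $G$. This instance has $N=O(m)$ tuples and the same $\rho^*$ as $Q$. Its join tuples are the homomorphisms from $Q$ to $G$.

The occurrences of $Q$ are the images of the injective homomorphisms. Two injective homomorphisms give the same occurrence exactly when they differ by an automorphism of $Q$. Let the filter accept $t$ if its values are distinct and $t$ is lexicographically smallest among the tuples $(t_{\sigma(1)},\dots,t_{\sigma(d)})$, where $\sigma$ ranges over the automorphisms of $Q$. This test takes constant time, and the accepted join tuples correspond one-to-one to the occurrences.

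An occurrence lies in $G_q$ exactly when all the values of its tuple lie in the integer interval $V_q$. Theorem~\ref{thm:join} now gives Theorem~\ref{thm:list}.

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lmm:agm}} \label{app:agm}

This is the standard entropy argument behind Shearer's lemma \cite{cgfs86,agm13}. Assume that the join is non-empty, and draw $t$ uniformly from it. With $H$ denoting Shannon entropy, put $H_j=H(t_j\mid t_1,\dots,t_{j-1})\ge0$. The chain rule gives $\sum_jH_j=\log|\join(\R)|$.

For each $R\in\R$, the projection of $t$ onto $\scheme(R)$ takes at most $N$ values, so its entropy is at most $\log N$. By the chain rule, and because further conditioning cannot increase entropy, that entropy is at least $\sum_{j:X_j\in\scheme(R)}H_j$. For an optimal fractional edge covering $W$, we obtain
\[
\log|\join(\R)|=\sum_jH_j\le\sum_{R\in\R}W(R)\sum_{j:X_j\in\scheme(R)}H_j\le\rho^*\log N .
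\]

\begin{thebibliography}{99}

\bibitem{agm13}
Albert Atserias, Martin Grohe, and D\'aniel Marx.
Size bounds and query plans for relational joins.
{\em SIAM Journal on Computing}, 42(4):1737--1767, 2013.

\bibitem{cis25}
Florent Capelli, Oliver Irwin, and Sylvain Salvati.
A simple algorithm for worst case optimal join and sampling.
In {\em ICDT}, 2025. arXiv:2409.14094.

\bibitem{cgfs86}
Fan R.~K. Chung, Ronald L. Graham, Peter Frankl, and James B. Shearer.
Some intersection theorems for ordered sets and graphs.
{\em Journal of Combinatorial Theory, Series A}, 43(1):23--37, 1986.

\bibitem{cp10}
Hagai Cohen and Ely Porat.
Fast set intersection and two-patterns matching.
{\em Theoretical Computer Science}, 411(40--42):3795--3800, 2010.

\bibitem{dk18}
Shaleen Deep and Paraschos Koutris.
Compressed representations of conjunctive query results.
In {\em PODS}, pages 307--322, 2018. arXiv:1709.06186.

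\bibitem{dlt23}
Shiyuan Deng, Shangqi Lu, and Yufei Tao.
Space-query tradeoffs in range subgraph counting and listing.
In {\em ICDT}, pages 6:1--6:25, 2023. arXiv:2301.03390.

\bibitem{ehs25}
Aryan Esmailpour, Xiao Hu, and Stavros Sintos.
Space-time tradeoffs for spatial conjunctive queries.
arXiv:2509.10050, 2025.

\bibitem{ffjs19}
Alan Fekete, Brody Franks, Herbert Jordan, and Bernhard Scholz.
Worst-case optimal radix triejoin.
arXiv:1912.12747, 2019.

\bibitem{gklp17}
Isaac Goldstein, Tsvi Kopelowitz, Moshe Lewenstein, and Ely Porat.
Conditional lower bounds for space/time tradeoffs.
In {\em WADS}, pages 421--436, 2017.

\bibitem{ghn26}
Adri\'an G\'omez-Brand\'on, Aidan Hogan, and Gonzalo Navarro.
Uplifting the superpowers of worst-case-optimal join algorithms.
arXiv:2608.03840, 2026.

\bibitem{kms05}
Danny Krizanc, Pat Morin, and Michiel Smid.
Range mode and range median queries on lists and trees.
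{\em Nordic Journal of Computing}, 12(1):1--17, 2005.

\bibitem{m85}
Edward M. McCreight.
Priority search trees.
{\em SIAM Journal on Computing}, 14(2):257--276, 1985.

\bibitem{nprr18}
Hung Q. Ngo, Ely Porat, Christopher R\'e, and Atri Rudra.
Worst-case optimal join algorithms.
{\em Journal of the ACM}, 65(3):16:1--16:40, 2018.

\end{thebibliography}

\end{document}
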